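\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short proof of the Bourdon--Najman theorem on sporadic points of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

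\begin{document}

\begin{abstract}
Bourdon and Najman proved that if a non-CM $\Q$-curve gives a point on $X_1(N)$ whose degree is odd and less than the $\Q$-gonality, then it is geometrically isogenous to an elliptic curve with $j$-invariant $-140625/8$. Their proof uses a machine search through subgroups of $\GL_2(\Z/54\Z)$ and determines the rational points on ten modular curves of genus at least $2$. We replace these computations by an argument with complex conjugation and a comparison of two inertia groups, which leads to Fermat's cubic. Our proof also does without the classifications of $2$-adic Galois images and of torsion over cubic fields.
\end{abstract}

\maketitle

\section{Introduction}

The torsion subgroup of an elliptic curve over a number field is finite, and Merel \cite{merel} bounded its order in terms of the degree of the field. To list the groups occurring in a given degree, one has to understand the points of that degree on the modular curves $X_1(N)$. In degree one, Mazur \cite{mazur77} showed that non-cuspidal points exist only when $X_1(N)$ has genus $0$, so they always come in infinite families. This pattern breaks in degree three.

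\begin{thm}[Najman \cite{najman}]
An elliptic curve with $j$-invariant $-140625/8$ has a point of order $21$ over $\Q(\zeta_9)^+$, although $X_1(21)$ has only finitely many points of degree at most $3$.
\end{thm}

A closed point $x$ on a curve is called \textbf{sporadic} when, as here, all but finitely many closed points have degree greater than $\deg(x)$. The degree of a sporadic point is less than the gonality of the curve. A \textbf{$\Q$-curve} is an elliptic curve over $\Qbar$ whose isogeny class is stable under Galois conjugation. Bourdon and Najman \cite[Theorem 1.4]{BN} showed that, among $\Q$-curves without complex multiplication (CM), the isogeny class of Najman's example is the only source of sporadic points of odd degree. We give a simpler proof of their theorem, in a form which also records a condition on $N$.

\begin{thm}\label{thm:main}
Let $E$ be a non-CM $\Q$-curve, and suppose that $x=[E,P]\in X_1(N)$ has odd degree less than $\gon_\Q(X_1(N))$. Then $21\mid N$, and $E$ is $\Qbar$-isogenous to an elliptic curve with $j$-invariant $-140625/8$. This applies in particular when $x$ is a sporadic point of odd degree.
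\end{thm}

We begin as in \cite{BN}. The curve $E$ is isogenous to a curve $A/\Q$, the problem reduces to $N=2^ap^k$, and the index of the $p$-adic Galois image of $A$ gives a lower bound for $\deg(x)$. The difficulty is that this bound can be too weak when $N$ is even, above all for $p=3$, where the $2$-torsion of $A$ may be defined over its $3$-power division fields. Three observations resolve this.
\begin{enumerate}
\item Unless $A$ has one exceptional $j$-invariant, it can be twisted over $\Q$ so that the isogeny to $E$ is defined over $\Q(x)$. If $4\mid N$, complex conjugation then prevents $\Q(A[2])$ from being a cyclic cubic field.
\item For $p=3$, the bound can fail only if it is attained exactly. In that case the $3$-adic image contains a matrix with eigenvalues $1$ and $2$.
\item In the hardest case, this matrix makes all subgroups of order $3$ of the image conjugate. If the $2$-torsion were defined over a $3$-power division field, Fermat's theorem for the exponent $3$ would produce two inertia groups of order $3$ that are not conjugate.
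\end{enumerate}

\subsection{Related Work.}
We know of no proof of the full theorem other than that of \cite{BN}. We keep its basic inputs: the theorems of Mazur and Kenku, two results of Cremona and Najman \cite{CN}, and the known $p$-adic images, for odd $p$, of curves with a $p$-isogeny over a field of odd degree \cite{greenberg,GRSS,RSZB,SZ}. We add Fermat's equations of degrees $3$ and $4$, and eight elliptic curves of rank $0$ from Cremona's tables. Some of these quoted results were obtained by machine, but everything deduced from them below can be checked by hand. The subgroup search and the curves of higher genus in \cite[\S\S7.2--7.3]{BN} are not needed. Nor are the $2$-adic classification \cite{RZB}, the classification of cubic torsion, the computations of fiber products, or any tabulated gonality except that of $X_1(25)$.

Bourdon, Gill, Rouse and Watson \cite{BGRW} treated points of odd degree with rational $j$-invariant. Bourdon, Ryalls and Watson \cite{BRW} sharpened the bounds of \cite{BN} at prime-power level. Their results include the bound $a\le 3$ for $N=2^a$ and the factor $9$ in Proposition \ref{prop:div}, both of which we reprove. They also use the idea that a point of the least conceivable degree forces a particular subgroup into the Galois image. The use of isogeny trees for $\Q$-curves goes back to Elkies \cite{elkies}. Parts of Lemmas \ref{lem:notS} and \ref{lem:X03} are known from fiber product computations in \cite{DGJ,BGRW,BN}, and we give direct proofs. For recent finiteness results without a parity assumption, see \cite{bourdon}.

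\subsection{Outline.}
The results we quote are stated in \S2. In \S3 we reduce to $N=2^ap^k$ and bound $\deg(x)$ from below. Sections 4 and 5 concern the primes $2$ and $3$. The comparison with the gonality is made in \S6.

\section{Background and Notation}

\subsection{Conventions}
We write $\Gal_F$ for the absolute Galois group of a number field $F$, and $\omega$ for a primitive cube root of unity. ``Rational'' means defined over $\Q$, and an $m$-isogeny is a cyclic isogeny of degree $m$.

The letter $A$ always denotes a non-CM elliptic curve over $\Q$, with $j$-invariant $j$ and discriminant $\Delta$. The numbers $\Delta$ and $j-1728$ agree up to a nonzero square. Moreover $\sqrt\Delta\in\Q(A[2])$, and the cube roots of $\Delta$ lie in the field generated by the $x$-coordinates of the points of order $3$ \cite[\S5.3]{serre}.

\subsection{Galois Representations of Elliptic Curves}
Let $\rho_{A,p^\infty}$ be the representation on the Tate module $T_pA$, a lattice in $V_pA=T_pA\otimes\Q_p$. For an odd prime $p$, put
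\[
G=\pm\rho_{A,p^\infty}(\Gal_\Q),\qquad d=\ord_p[\Aut(T_pA):G],
\]
and let $L/\Q$ be the Galois extension cut out by $\Gal_\Q\to G/\{\pm1\}$. The group $G$ is open \cite{serre}, it has determinant $\Z_p^\times$, and $\zeta_p\in L$. The stabilizers of any two lattices are conjugate in the unimodular group $\GL_2(\Q_p)$, so they have the same Haar measure. An open subgroup of both therefore has the same index in each. It follows that $G\subset\Aut(V_pA)$, its index and $L$ are unchanged by rational isogenies. They are also unchanged by quadratic twists.

\begin{thm}\label{thm:index}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorems 1 and 2, Remark 4.2.1]{greenberg}, \cite{GRSS})} Suppose $A$ has a rational $p$-isogeny. If $p\ge7$, then $d=0$. If $p=5$, then $d\le1$, and $d=0$ unless the rational isogeny class of $A$ contains a $25$-isogeny.
\item \textup{(\cite[Table 1]{RSZB})} If $p=7$ and $j=3^3\cdot5\cdot7^5/2^7$, then $G$ has index $56$. Its reduction modulo $7$ has order $36$ and projective image $S_3$.
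\end{enumerate}
\end{thm}

\subsection{Isogenies of Elliptic Curves}

\begin{thm}[Mazur, Kenku and others \cite{mazur77,mazur78,kenku}; see {\cite[Table 4]{LR}}]\label{thm:mazur}
\leavevmode
\begin{enumerate}
\item If $A$ has a rational point of order $m$, then $m\le10$ or $m=12$.
\item If $A$ has a rational $m$-isogeny, then $m\le13$ or $m\in\{15,16,17,18,21,25,37\}$. For $m=11$, $21$, $37$, a rational isogeny of degree dividing $m$ joins $A$ to a curve with $j$-invariant $-11^2$, $-140625/8$, $-7\cdot11^3$, respectively.
\end{enumerate}
\end{thm}

A rational isogeny class containing cyclic isogenies of coprime degrees $m$ and $m'$ also contains one of degree $mm'$, because stable lattices can be chosen independently at each prime.

\begin{thm}[Cremona, Najman {\cite[Theorem 2.7, Proposition 3.3]{CN}}]\label{thm:CN}
\leavevmode
\begin{enumerate}
\item A non-CM $\Q$-curve over a field of odd degree is $\Qbar$-isogenous to an elliptic curve over $\Q$.
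\item Let $p$ be an odd prime. If $A$ has a $p$-isogeny over a field of odd degree but none over $\Q$, then $p=7$ and $j=3^3\cdot5\cdot7^5/2^7$.
\end{enumerate}
\end{thm}

We call a curve as in (2) \textbf{exceptional}. It has $j-1728=1431^2/2^7$, so $\Q(\sqrt\Delta)=\Q(\sqrt2)$. It has no rational isogeny of prime degree. Indeed, the target of such an isogeny would have the same mod $7$ representation, hence the same $j$-invariant by (2), and $A$ would have CM.

\subsection{Modular Curves}
Write $\gamma(M)=\gon_\Q(X_1(M))$. The degrees of the natural maps between these curves give, for a prime $\ell$,
\begin{equation}\label{eq:gon}
\gamma(\ell M)\le\ell^2\gamma(M),\qquad\text{and}\qquad\gamma(2M)\le3\gamma(M)\ \text{ for odd }M.
\end{equation}
We have $\gamma(M)=1$ for $M\le10$ and $M=12$, where the genus is $0$, and $\gamma(M)=2$ for $M=11,13,14$, where it is $1$ or $2$. Also $\gamma(25)=5$ \cite[Table 1]{DvH}.

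We use the standard coordinates on the curves $X_0(p)$ of genus $0$; see \cite{maier}. In particular, a rational subgroup of order $3$ of $A$ determines $s\in\Q^\times$ with
\begin{equation}\label{eq:j}
j=\frac{(s+27)(s+3)^3}{s},
\end{equation}
and passing to the quotient by this subgroup replaces $s$ by $729/s$. Put
\[
R(t)=\frac{t^3-3t+1}{t^2-t}.
\]

\begin{thm}[{\cite[Corollary 1.3.1]{RSZB}, \cite[Table 1]{SZ}}]\label{thm:3adic}
Let $p=3$, and suppose $A$ has exactly one rational subgroup of order $3$. Then $G$ has index $4\cdot3^d$ with $d\le2$. If $d\ge1$, then $s$ is a cube or $A$ has a rational $9$-isogeny. If $d=2$, then one of the following holds, in a suitable basis.
\begin{enumerate}
\item[(a)] $s+27=(u+3)^3$, where $u\in\Q^\times$ is a cube.
\item[(b)] $s+27$ is a cube, and $G$ modulo $9$ is one of the three groups of matrices $\mat{\alpha}{*}{0}{\delta}$ defined by $\alpha=\pm1$, by $\delta=\pm1$, and by $\alpha=\pm\delta$.
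\item[(c)] $s$ or $729/s$ equals $R(t)^3$ for some $t\in\Q\setminus\{0,1\}$.
\item[(d)] $G$ modulo $9$ consists of matrices $\mat{\alpha}{\beta}{-3\beta}{\alpha}$ and $\mat{\alpha}{\beta}{3\beta}{-\alpha}$.
\end{enumerate}
For any $A$ with $s=R(t)^3$, the group $G$ has index $36$ and contains $1+9\End(T_3A)$.
\end{thm}

In the labels of \cite{SZ}, case (a) is $27A^0$-$27a$. Case (b) consists of the three groups $9I^0$, whose listed generators have a common eigenvector $(1,\pm3)$. Case (c) consists of $9J^0$-$9a$ and $9J^0$-$9b$, whose listed maps are $R(t)$ and $9/R((1-t)/2)$. Case (d) is $9J^0$-$9c$. The groups $3D^0$ and $9H^0$ do not appear because they fix two subgroups of order $3$.

\subsection{Some Diophantine Equations}

\begin{thm}[Fermat, Euler, Gauss; see {\cite[Ch.~4]{mordell}, \cite[\S17.8]{IR}}]\label{thm:fermat}
The equation $Z^4-X^4=Y^2$ has no solution in nonzero integers. If $X,Y,Z\in\Z[\omega]$ are nonzero, then $X^3+Y^3$ is not a unit multiple of $Z^3$.
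\end{thm}

The elliptic curves in Table \ref{tab} have rank $0$ \cite[Table 1]{cremona}. The last column accounts for all their affine rational points.

\begin{table}[ht]
\begin{tabular}{l|c|c}
curve & conductor & values of $x$\\ \hline
$y^2=x^3+1$ & $36$ & $-1,\ 0,\ 2$\\
$y^2=x^3\mp27$ & $36,\ 144$ & $\pm3$\\
$y^2+3xy+cy=x^3$, for $c=9,\ 3$ & $54,\ 162$ & $0$\\
$y^2=x(x^2-22x+125)$ & $80$ & $0$\\
$y^2=x(x^2\pm6x+13)$ & $52,\ 208$ & $0$
\end{tabular}
\medskip
\caption{Eight elliptic curves of rank $0$.}\label{tab}
\end{table}

\section{Divisibility Conditions}

From now on, $x=[E,P]\in X_1(N)$ is a point of odd degree $n$, where $E$ is a non-CM $\Q$-curve, and $a=\ord_2N$. Put $F=\Q(x)$ and choose a model of $E$ over $F$ with $P\in E(F)$ \cite[Proposition VI.3.2]{DR}. By Theorem \ref{thm:CN} there is a $\Qbar$-isogeny from $E$ to some $A/\Q$. The group $\Gal_F$ acts on $\Hom(E,A)\cong\Z$ through a character $\varepsilon\colon\Gal_F\to\{\pm1\}$. For each prime $\ell$ the isogeny identifies $V_\ell E$ with $V_\ell A$, and then
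\[
\rho_{E,\ell^\infty}=\varepsilon\cdot\rho_{A,\ell^\infty}\quad\text{on }\Gal_F.
\]
The composition factors of the reduction of a stable lattice do not depend on the lattice. So for each prime $\ell\mid N$, the character $\varepsilon$ is a composition factor of the $\Gal_F$-module $A[\ell]$. In particular $A$ has an $\ell$-isogeny over $F$, and $A(F)[2]\ne0$ if $N$ is even.

\subsection{The Odd Part of the Level}

\begin{prop}\label{prop:level}
If $21\mid N$, then $E$ is $\Qbar$-isogenous to a curve with $j$-invariant $-140625/8$. If $21\nmid N$ and $N$ is not a power of $2$, then $N=2^ap^k$ with $k\ge1$, and $A$ can be chosen so that one of the following holds.
\begin{enumerate}
\item $p=7$ and $A$ is exceptional.
\item $p\in\{3,5,7,11,13\}$, $\varepsilon=1$, and $A$ has a rational subgroup of order $p$ whose character $\psi\colon\Gal_\Q\to\F_p^\times$ is trivial on $\Gal_F$.
\end{enumerate}
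\end{prop}

\begin{proof}
We may assume that $N$ has an odd prime factor. If $A$ is exceptional, then Theorem \ref{thm:CN}(2) shows that $7$ is the only one, and we are in case (1). Otherwise $A$ has a rational $p$-isogeny for every odd prime $p\mid N$. Theorem \ref{thm:mazur} now gives the first assertion, so assume $21\nmid N$.

A character of $\Gal_\Q$ that is trivial on $\Gal_F$ cuts out a subfield of $F$, so its order divides $n$. Take an odd prime $p\mid N$. One of the two diagonal characters of $A[p]$, say $\chi$, restricts to $\varepsilon$. Then $\chi^{2n}=1$, and as $n$ is odd, $\chi^n\colon\Gal_\Q\to\{\pm1\}$ extends $\varepsilon$. After twisting $A$ by $\chi^n$ we have $\varepsilon=1$.

Now for every odd prime $p\mid N$, some diagonal character $\psi$ of $A[p]$ is trivial on $\Gal_F$. After a $p$-isogeny, which does not affect the other primes, $\psi$ is the character of a rational subgroup. Its order is odd and divides $p-1$, so $\psi=1$ if $p\in\{3,5,17\}$. By Theorem \ref{thm:mazur}(1), neither $15$ nor $17$ divides $N$. By Theorem \ref{thm:mazur}(2), $N$ has just one odd prime factor $p$, and $p\le13$ or $p=37$.

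Suppose $p=37$. Then $A$ is isogenous over $\Q$ to a curve $A'$ with $j(A')-1728=-5\cdot47^2$. Inertia at $5$ acts on $A'[37]$ with diagonal characters $\psi^{\pm1}$, hence through a group of odd order $e$. Since $j(A')$ is integral, $A'$ has good reduction over $\Q_5(A'[37])$ \cite[\S2]{ST}. Hence $12\mid e\cdot\ord_5\Delta(A')$. This is impossible, as $\ord_5\Delta(A')$ is odd.
\end{proof}

\subsection{An Index Formula}
Let $N=2^ap^k$ and $A$ be as in Proposition \ref{prop:level}. Put
\[
H=\pm\rho_{A,p^\infty}(\Gal_F),\qquad h=[G:H].
\]
Let $U\subset\Aut(T_pE)$ be the group of elements that fix the point $2^aP$ up to sign. Then $H\subset U$. Part (1) below is an exact form of \cite[Lemmas 4.5 and 4.6]{BN}.

\begin{prop}\label{prop:div}
\leavevmode
\begin{enumerate}
\item $[\Aut(T_pA):G]\cdot h=\frac12(p^2-1)p^{2k-2}\cdot[U:H]$. In particular, $\ord_ph\ge2k-2-d$.
\item $h\mid n$. If $N$ is even and $A(L)[2]=0$, then $3h\mid n$.
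\item If $A$ is exceptional, then $9\mid h$. Otherwise the order of $\psi$ divides $h$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The two sides are the indices of $H$ in $\Aut(T_pA)$ and in $\Aut(T_pE)$, which are equal.

(2) Since $L/\Q$ is Galois, $h=[F\cap L:\Q]$ and $n=h\cdot[FL:L]$. Under the extra hypotheses, the $2$-division cubic of $A$ is irreducible over $L$ and has a root in $F$.

(3) Suppose $A$ is exceptional, and let $\overline H$ be the reduction of $H$ modulo $7$. It is reducible and of order prime to $7$, hence abelian. Its projective image has odd index in $S_3$, so has order $2$. Every element of $\overline H$ has an eigenvalue $\pm1$, so its only scalars are $\pm1$. Thus $\overline H$ has order $4$ in a group of order $36$, and $9\mid h$. In the other case, $\psi^2$ is a character of $G$ that is trivial on $H$. It has the same order as $\psi$, since that order is odd.
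\end{proof}

The next lemma restricts the ways in which the extra factor $3$ in (2) can be lost.

\begin{lem}\label{lem:entangle}
Suppose that $A$ has a rational $p$-isogeny with $p$ odd, or that $p=7$ and $A$ is exceptional. Assume $A(\Q)[2]=0$ and $A(L)[2]\ne0$. Then $\Q(A[2])\subset L$ and $A$ is not exceptional. If $p=3$, then $\Delta$ is a square in $\Q(\omega)$. If $p\ge5$, then $\Delta$ is a square in $\Q$ and $3\mid p-1$.
\end{lem}

\begin{proof}
The $2$-division cubic is irreducible over $\Q$ and has a root in the Galois extension $L$, so it splits in $L$. If $p=3$ or $A$ is exceptional, a Sylow $2$-subgroup of $G/\{\pm1\}$ has order $2$. Then $\Q(\sqrt{-p})$ is the only quadratic subfield of $L$. This proves the claim for $p=3$, and excludes the exceptional case, where $\Q(\sqrt\Delta)=\Q(\sqrt2)$. In the remaining cases $\Gal(\Q(A[2])/\Q)$ is a quotient of $G$ of order prime to $p$, hence a subquotient of $\F_p^\times\times\F_p^\times$. So it is cyclic of order $3$, and $3\mid p-1$.
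\end{proof}

\section{The Prime 2}

In this section we show that divisibility of $N$ by $4$ is very restrictive. Consider the following condition on $A$:
\begin{equation}\label{S}
-\Delta\text{ is a square, and }\Gal_{\Q(A[2])}\text{ acts on }A[4]\text{ by scalars.}\tag{S}
\end{equation}
It is preserved by quadratic twists and by rational isogenies of odd degree. It takes the place of the modular curve $X_{20}$ of \cite{RZB}, which is used in \cite{BN}.

\begin{prop}\label{prop:two}
\leavevmode
\begin{enumerate}
\item If $A(\Q)[2]\ne0$, then $A$ has a rational point of order $2^a$ after a rational isogeny and a quadratic twist.
\item If $A(\Q)[2]=0$ and $a\ge2$, then $a=2$. Moreover, either \eqref{S} holds, or $\Delta$ is a square and $\varepsilon\ne1$.
\end{enumerate}
\end{prop}

We prove this in \S4.1. In \S4.2 we show that \eqref{S} fails for most of the curves that concern us.

\subsection{Proof of Proposition \ref{prop:two}}
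Let $\Gamma$, $\Gamma_F$ and $\Gamma_2$ be the images under $\rho_{A,2^\infty}$ of $\Gal_\Q$, $\Gal_F$ and $\Gal_{\Q(A[2])}$. Since $\Gamma_F$ has odd index in $\Gamma$, it contains every normal pro-$2$ subgroup of $\Gamma$. In particular $\Gamma_2\subset\Gamma_F$. Put $\Lambda=T_2A$ and $\Lambda'=T_2E$, both lattices in $V=V_2A$. Let $v\in V$ represent a multiple of $P$ of order $2^a$ in $V/\Lambda'$. Then $\Gamma_F$ preserves $\Lambda'$ and acts on $v$ modulo $\Lambda'$ by the sign $\varepsilon$.

(1) Here $\Gamma$ is a pro-$2$ group, so $\Gamma_F=\Gamma$. Hence $\Lambda'$ is the Tate module of a curve isogenous to $A$ over $\Q$, on which the point $v$ is rational up to sign. A quadratic twist removes the sign.

(2) Now $\Gamma$ permutes the three points of order $2$ transitively, while $\Gamma_F$ fixes one of them. Consider the tree of homothety classes of lattices in $V$. Its vertices at distance $m$ from $[\Lambda]$ correspond to the cyclic subgroups of order $2^m$ of $A$. The vertices fixed by $\Gamma_F$ form a subtree $\mathcal T$. It contains $[\Lambda]$, and it contains the path of length $a$ with vertices $[\Lambda'+2^i\Z_2v]$, $0\le i\le a$.

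Suppose $\mathcal T$ has a vertex at distance $m\in\{2,3\}$ from $[\Lambda]$. The normal subgroup $\Gamma_2$ stabilizes the corresponding cyclic subgroup and all its $\Gamma$-conjugates. Three of these meet pairwise trivially, so $\Gamma_2$ acts on $A[2^m]$ by scalars. Odd squares are $1$ modulo $8$, so the Weil pairing gives $\zeta_{2^m}\in\Q(A[2])$. As this field has degree dividing $6$, we get $m=2$ and $\Q(\sqrt\Delta)=\Q(\sqrt{-1})$. Thus $\mathcal T$ has no vertex at distance $3$, and it has one at distance $2$ only if \eqref{S} holds.

If $\Delta$ is not a square, then $\Gamma_F$ has odd index in $S_3$ modulo $2$, so it fixes exactly one neighbor of $[\Lambda]$. Hence $\mathcal T$ is a star centered at this neighbor. So $a=2$, there is a vertex at distance $2$, and \eqref{S} holds.

If $\Delta$ is a square, then $\mathcal T$ is a star centered at $[\Lambda]$. So $a=2$, and after rescaling we have $\Lambda=\Lambda'+2\Z_2v$. Note that $2\Lambda\subset\Lambda'$ and $2v\notin\Lambda'$. Since $\Gamma/\Gamma_2$ has order $3$, the image $c$ of a complex conjugation lies in $\Gamma_2$. Hence $\pi=(1-c)/2$ is an idempotent of rank one in $\End(\Lambda)$. Replacing $c$ by a $\Gamma$-conjugate, we may assume that the image of $\pi$ in $\Lambda/2\Lambda$ is spanned by $2v$. Then
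\[
v-cv=\pi(2v)\equiv2v\not\equiv0\pmod{\Lambda'}.
\]
As $c\in\Gamma_F$, this shows that $\varepsilon\ne1$. \qed

\subsection{Obstructions to Condition (S)}

\begin{lem}\label{lem:R}
Let $t\in\Q\setminus\{0,1\}$, and let $D>0$ be the denominator of $R(t)$.
\begin{enumerate}
\item $D$ is even. If $D$ is a square, then $3\mid D$.
\item Suppose $j=f(R(t))/g(R(t))$, where $f,g\in\Z[X]$ are monic and $e=\deg f-\deg g$ is positive and odd. Then \eqref{S} fails.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $t=b/c$ in lowest terms, then $R(t)=(b^3-3bc^2+c^3)/(bc(b-c))$ is also in lowest terms. So $D=D_1D_2D_3$ for pairwise coprime positive integers with $D_1+D_2=D_3$. One of them is even. If $D$ is a square, then so is each $D_i$, and they cannot all be $1$ modulo $3$.

(2) Assume \eqref{S}. Let $\ell\mid D$ be prime, and put $m=-\ord_\ell j=e\cdot\ord_\ell D$. Since $1728-j$ is a square, $m$ is even. If $\ell$ is odd, the Tate parametrization gives an element of inertia at $\ell$ acting on $A[4]$ as $\pm\mat1m01$. This element is trivial on $A[2]$, so it is scalar and $4\mid m$. Hence $D$ is a square whose odd part is a fourth power. Working modulo $4$, we see that $D_3$ is odd, and we may assume that $D_1$ is odd. Then $D_3-D_1=D_2$ has the form $Z^4-X^4=Y^2$, contrary to Theorem \ref{thm:fermat}.
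\end{proof}

\begin{lem}\label{lem:notS}
Condition \eqref{S} fails if $A$ has a rational point of order $7$, or a rational $p$-isogeny with $p\in\{5,11,13\}$. If $A$ has a rational $13$-isogeny, then $\Delta$ is not a square.
\end{lem}

\begin{proof}
If $A$ has a rational point of order $7$, its Tate normal form \cite[Table 3]{kubert} gives
\[
j=\frac{(z^2+13z+49)(z^2+5z+1)^3}{z},\qquad z=R(t)-8,
\]
for some $t\in\Q\setminus\{0,1\}$. Lemma \ref{lem:R} applies with $e=7$.

On $X_0(5)$ and $X_0(13)$, with standard coordinate $z$, the function $j-1728$ is a square times $z(z^2+22z+125)$ and $z(z^2+6z+13)$, respectively. The assertions for $p=5$ and $p=13$ follow from the last two rows of Table \ref{tab}, with $x=\pm z$.

For $p=11$, Theorem \ref{thm:mazur} lets us assume that $A$ is the curve $y^2+xy=x^3+x^2-2x-7$, which has $j=-11^2$ and $\Delta=-11^4$. It has exactly two points over $\F_3$. So a Frobenius element $\phi$ at $3$ is not scalar on $A[2]$, and it satisfies $\phi^2=2\phi-3$ on $T_2A$. Thus $\phi^2$ is trivial on $A[2]$ but not scalar on $A[4]$.
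\end{proof}

\section{The Prime 3}

Throughout this section $p=3$, and $A$ has a rational subgroup of order $3$ with parameter $s$. The following result replaces the computations of \cite[\S\S7.2--7.3]{BN}.

\begin{prop}\label{prop:three}
Suppose that $d=2$ and that $G$ contains an element with eigenvalues $1$ and $2$. Then $A(L)[2]=0$, and \eqref{S} fails.
\end{prop}

After two lemmas in \S5.1, we prove it in \S5.2.

\subsection{Preliminary Results}
Put $q=s+27$. By \eqref{eq:j}, $A$ is a quadratic twist of $y^2+qxy+q^2y=x^3$, which has discriminant $sq^8$. The points of order $2$ on this curve satisfy $4x^3+q^2(x+q)^2=0$. In terms of $\eta=2x/(x+q)$, this equation becomes
\begin{equation}\label{eq:cubic}
\eta^3-q\eta+2q=0.
\end{equation}

\begin{lem}\label{lem:X03}
\leavevmode
\begin{enumerate}
\item If $q$ is a cube, then none of $\Delta$, $-\Delta$, $-3\Delta$ is a square.
\item If $s$ is a cube, or if $q=(u+3)^3$ with $u$ a cube, then $A(\Q)[2]=0$.
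\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $s=X^3-27$. The equations $s=Y^2$, $s=-Y^2$ and $s=-27Y^2$ give
\[
Y^2=X^3-27,\qquad Y^2=(-X)^3+27,\qquad Y^2=(-X/3)^3+1.
\]
By Table \ref{tab}, $s\in\{0,-27,-243\}$. These are a cusp and the CM points $j=0$ and $j=-12288000$.

(2) Put $f_c(z)=z(z+c)^2/(z+c-1)$. Suppose \eqref{eq:cubic} has a rational root $\eta=-z_1-6$. Then $q=(z_1+6)^3/(z_1+8)$ and $s=f_9(z_1)$. If $q=(u+3)^3$, then $z_1+8=(z_2+2)^3$ for some $z_2\in\Q$, and $u=f_3(z_2)$. So under either hypothesis $f_c(z)=\xi^3$, with $c\in\{9,3\}$, $z\in\Q$ and $\xi\in\Q^\times$. Put\footnote{For $c=9$ this substitution comes from Ramanujan's modular equation for eta quotients of level $6$.}
\[
Y=\frac{z(z+c)}{z+c-1}=z+\frac{z}{z+c-1},\qquad X=\xi+\frac Y\xi.
\]
Then $\xi^3=Y(z+c)$ and $(Y/\xi)^3=Yz/(z+c-1)$. These add up to $Y(Y+c)$, so
\[
X^3=Y^2+3XY+cY.
\]
By Table \ref{tab}, $X=0$. Since $Y\ne0$, we get $Y=-c$, that is, $(z+c)^2=c$. This is impossible for $c=3$. For $c=9$ it gives $s=\xi^3=\pm27$, and these are the CM points $j=54000$ and $j=0$.
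\end{proof}

The group $G$ is upper triangular modulo $3$ in a suitable basis. Let $G_0$ be the pro-$3$ subgroup of elements that are unipotent modulo $3$. With $K=\Q(\omega)$, we have $G_0\cong\Gal(L/K)$. Since $1+3\End(T_3A)$ is torsion-free, a nontrivial finite subgroup of $G_0$ has order $3$ and is nontrivial modulo $3$.

\begin{lem}\label{lem:conj}
Suppose that $G$ has index $36$, contains $1+9\End(T_3A)$, and contains an element with eigenvalues $1$ and $2$. Then all subgroups of order $3$ of $G_0$ are conjugate in $G_0$.
\end{lem}

\begin{proof}
Let $\theta$ and $\theta'$ generate two such subgroups. Inverting $\theta'$ if necessary, we may assume $\theta'\equiv\theta\pmod3$. Both have characteristic polynomial $X^2+X+1$.

The reduction of $G$ modulo $9$ meets $\SL_2(\Z/9\Z)$ in a group of order $648/36=18$. The image of this group modulo $3$ is generated by $-1$ and $\theta$, and has order $6$. So exactly three of its elements are congruent to $\theta$ modulo $3$.

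Write the element with eigenvalues $1$ and $2$ as $1+\pi$, where $\pi\in\End(T_3A)$ is an idempotent of rank one. Its square $\tau=1+3\pi$ lies in $G_0$, has order $3$ modulo $9$, and permutes our three elements by conjugation. It does not fix $\theta$ modulo $9$. Otherwise $\theta$ would commute with $\pi$ modulo $3$, and a nontrivial unipotent matrix would be diagonalizable. So $\tau$ permutes the three elements cyclically, and we may assume $\theta'\equiv\theta\pmod9$.

Choose $v$ such that $v,\theta v$ is a basis of $T_3A$. The linear map $g$ with $gv=v$ and $g\theta v=\theta'v$ satisfies $g\theta=\theta'g$. It is congruent to $1$ modulo $9$, so it lies in $G_0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:three}}
The hypotheses and the conclusions are unchanged by rational $3$-isogenies. These isogenies form a finite tree, and by moving to a leaf we may assume that Theorem \ref{thm:3adic} applies. In case (d), and in case (b) with $\alpha=\pm\delta$, every element of $G$ has determinant $1$ modulo $3$ or trace $0$ modulo $9$. These cases cannot occur, since $G$ has an element of determinant $2$ and trace $3$.

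In case (a) we have $A(\Q)[2]=0$ by Lemma \ref{lem:X03}(2). The same holds in what remains of case (b), for otherwise a twist of $A$ or of a $9$-isogenous curve would have a rational point of order $18$. In both cases $q$ is a cube, so Lemma \ref{lem:X03}(1) shows that \eqref{S} fails and that $\Delta$ is not a square in $K$. Then $A(L)[2]=0$ by Lemma \ref{lem:entangle}.

In case (c) we may assume, after a $3$-isogeny, that $s=r^3$ with $r=R(t)$. By \eqref{eq:j} and Lemma \ref{lem:R} with $e=9$, condition \eqref{S} fails. By Lemma \ref{lem:X03}(2), $A(\Q)[2]=0$.

Suppose that $A(L)[2]\ne0$. By Lemma \ref{lem:entangle}, $K(A[2])\subset L$ and $r$ is a square in $K$. So the denominator of $r$ is a square or three times a square, and by Lemma \ref{lem:R}(1) it is divisible by $6$. We can therefore write
\[
r=-3(\mu/\nu)^2,\qquad\mu,\nu\in\Z[\omega]\text{ nonzero and coprime},\qquad2\sqrt{-3}\mid\nu.
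\]
The elements $\kappa_\pm=\nu^3\pm\mu^3$ are prime to each other and to $6\mu\nu$, and $q=27\kappa_+\kappa_-/\nu^6$. Up to cubes, $\Delta$ equals $q^2$. The radicand in Cardano's formula for \eqref{eq:cubic} is
\[
-q+q\sqrt{1-q/27}=-q\kappa_-/\nu^3.
\]
Therefore
\[
K(\sqrt[3]\Delta)=K(\sqrt[3]{\kappa_+\kappa_-})\qquad\text{and}\qquad K(A[2])=K\Bigl(\sqrt[3]{\kappa_+\kappa_-^2}\Bigr).
\]
Both fields lie in $L$. Hence so do the fields $K_\pm=K(\sqrt[3]{\kappa_\pm})$.

By Theorem \ref{thm:fermat}, neither $\kappa_+$ nor $\kappa_-$ is a unit times a cube. So there are primes $\mathfrak l_\pm$ of $K$ with $3\nmid\ord_{\mathfrak l_\pm}\kappa_\pm$. Let $I_\pm\subset\Gal(L/K)\cong G_0$ be inertia groups above them. The number $s=-27(\mu/\nu)^6$ is a unit at $\mathfrak l_\pm$, so $j$ is integral there and $I_\pm$ is finite \cite[\S2]{ST}. Since $\mathfrak l_\pm$ ramifies in $K_\pm$, both groups are nontrivial, hence of order $3$. By Lemma \ref{lem:conj} they are conjugate in $\Gal(L/K)$.

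But $\mathfrak l_-\nmid3\kappa_+$, so the Galois extension $K_+/K$ is unramified at $\mathfrak l_-$. Thus the normal subgroup $\Gal(L/K_+)$ contains $I_-$ and does not contain $I_+$. This is a contradiction. \qed

\section{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:level}, it suffices to prove that $n\ge\gamma(N)$ whenever $21\nmid N$. If $N=2^a$, then Proposition \ref{prop:two} and Theorem \ref{thm:mazur} give $a\le3$, so $\gamma(N)=1$. We may therefore take $N=2^ap^k$ and $A$ as in Proposition \ref{prop:level}. All upper bounds for $\gamma$ below come from \eqref{eq:gon} and the values listed after it.

\subsection{Points on $X_1(2^a3^k)$}
After a rational isogeny, which preserves $\varepsilon=1$ and the groups $G$, $H$, $U$, we may assume that Theorem \ref{thm:3adic} applies. Proposition \ref{prop:div}(1) then reads
\[
h=3^{2k-2-d}\,[U:H],\qquad d\le2.
\]
Here $[U:H]$ is odd, since $h$ is. So if $h<3^{2k-3}$, then $d=2$ and $U=H\subset G$. The group $U$ contains $\mat1002$ in a suitable basis of $T_3E$, so Proposition \ref{prop:three} applies. We conclude that
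\begin{equation}\label{eq:h}
h\ge3^{2k-4}\text{ always},\qquad h\ge3^{2k-3}\text{ if }A(L)[2]\ne0\text{ or \eqref{S} holds}.
\end{equation}

Suppose $a\le1$. We may assume $k\ge2$, and then $\gamma(9)=1$ gives $\gamma(N)\le3^{2k-4+a}$. By \eqref{eq:h} and Proposition \ref{prop:div}(2), $n\ge3^{2k-4+a}$.

Suppose $a\ge2$. We claim that $a=2$ and $n\ge3^{2k-2}$. This is enough, since $\gamma(12)=1$.
\begin{itemize}
\item If $A(\Q)[2]\ne0$, then the rational isogeny class of $A$ contains a $(2^a\cdot3)$-isogeny by Proposition \ref{prop:two}. By Theorem \ref{thm:mazur}, $a=2$ and $A$ has no rational $9$-isogeny. By Lemma \ref{lem:X03}, $s$ is not a cube. Hence $d=0$ and $n\ge h\ge3^{2k-2}$.
\item If $A(\Q)[2]=0$, then Proposition \ref{prop:two} gives $a=2$ and \eqref{S}, because $\varepsilon=1$. Since $-1$ is not a square in $\Q(\omega)$, Lemma \ref{lem:entangle} gives $A(L)[2]=0$. Hence $n\ge3h\ge3^{2k-2}$ by \eqref{eq:h}.
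\end{itemize}

\subsection{Points on $X_1(2^ap^k)$ for $p\ge5$}
We first check that $h\ge\gamma(p^k)$, using Theorem \ref{thm:index} and Proposition \ref{prop:div}. This is trivial if $p^k\in\{5,7\}$. Otherwise:
\begin{itemize}
\item If $p=5$, then $h\ge5^{2k-3}=5^{2k-4}\gamma(25)\ge\gamma(5^k)$.
\item If $p=7$, then $\gamma(7^k)\le7^{2k-2}$. The integer $h$ is divisible by $9\cdot7^{2k-3}$ if $A$ is exceptional, and by $7^{2k-2}$ if not.
\item If $p\in\{11,13\}$, then $\psi\ne1$ by Theorem \ref{thm:mazur}. Its order is odd and prime to $p$, so $h\ge3p^{2k-2}$, while $\gamma(p^k)\le2p^{2k-2}$.
\end{itemize}
This settles the case $a=0$.

Suppose $a=1$. There are three possibilities.
\begin{itemize}
\item If $A(L)[2]=0$, then $n\ge3h\ge3\gamma(p^k)\ge\gamma(N)$.
\item If $A(\Q)[2]\ne0$, then $A$ is not exceptional and has a rational $2p$-isogeny, so $p=5$. As there are no rational $50$-isogenies, $d=0$. Hence $n\ge5^{2k-2}\gamma(10)\ge\gamma(N)$.
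\item Otherwise, Lemmas \ref{lem:entangle} and \ref{lem:notS} show that $p=7$ and that $A$ is not exceptional. Also $3\mid n$, since $A(\Q)[2]=0$ and $A(F)[2]\ne0$. Hence $n\ge3\cdot7^{2k-2}\ge\gamma(N)$.
\end{itemize}

Finally, suppose $a\ge2$. If $A(\Q)[2]\ne0$, then $A$ is not exceptional, and Proposition \ref{prop:two} gives a rational $4p$-isogeny, contrary to Theorem \ref{thm:mazur}. So $A(\Q)[2]=0$. By Proposition \ref{prop:two}, $a=2$ and one of $\pm\Delta$ is a square. Hence $A$ is not exceptional, so $\varepsilon=1$ and \eqref{S} holds. By Lemma \ref{lem:notS}, $p=7$ and $\psi\ne1$, so $3\cdot7^{2k-2}\mid h$. Since $\Delta$ is not a square, Lemma \ref{lem:entangle} gives $A(L)[2]=0$. Therefore
\[
n\ge3h\ge9\cdot7^{2k-2}>4\cdot7^{2k-2}\gamma(14)\ge\gamma(N).
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
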